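\documentclass[aps,pra,reprint,amsmath,amssymb]{revtex4-1}

\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\braket}[2]{\langle #1\vert #2\rangle}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Exact separation of a single photon from its polarization\\ and the optimal probability of observing it}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In single-photon realizations of the quantum Cheshire cat, a photon and its polarization are separated only to first order in the probe strengths and only in ensemble averages. We show theoretically that a two-arm interferometer traversed $N$ times removes both restrictions. Every postselected photon has its unknown polarization transformed by an arbitrary wave plate in arm~1 and is unaffected by an arbitrary wave plate in arm~2. In the same run, a projective which-arm measurement in any one round finds the photon in arm~2 with certainty. For odd $N$, the largest possible postselection probability is $[(N-1)/(N+1)]^2$, which tends to one. We also treat absorbers of finite strength that stay in place during all rounds, and give a necessary and sufficient condition for the count rate to remain within a prescribed band as the absorber in arm~1 is varied. For absorption of up to $14.8\%$, as in the experiment of Ashby, Schwarz, and Schlosshauer, the rate can be held constant to one part in $10^3$ at an optimal postselection probability of about $0.66$.
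\end{abstract}

\maketitle

\section{Introduction}

A quantum system prepared in a state $\ket{\psi}$ and later found in a state $\ket{\phi}$ responds to a weak probe of an observable $A$ through the weak value $\langle A\rangle_w=\bra{\phi}A\ket{\psi}/\braket{\phi}{\psi}$ \cite{AAV,Dressel}. Weak values of products need not factorize. A polarization probe can therefore respond in an interferometer arm in which a probe of the photon's presence does not, and conversely. Aharonov \emph{et al.} \cite{APRS} called this effect a quantum Cheshire cat, with the photon as the cat and its polarization as the grin.

The effect was observed with neutrons \cite{Denkmayr}, with classical light \cite{Atherton}, and, by Ashby, Schwarz, and Schlosshauer \cite{Ashby}, with single photons. In the last of these experiments, arm $k$ holds an absorber of transmission $T_k$ and a polarization rotator of angle $\theta_k$. At relative phase $\varphi$, the postselection probability is
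\begin{align}\label{eq:ashby}
P=\tfrac14\bigl[&T_1\sin^2\theta_1+T_2\cos^2\theta_2\notag\\
&-2\sqrt{T_1T_2}\,\sin\theta_1\cos\theta_2\cos\varphi\bigr].
\end{align}
To first order in $\theta_k$ and $1-T_k$, only $T_2$ and $\theta_1$ matter. Beyond first order the separation fails in both directions. The rotator in arm~2 changes the signal, and so does the absorber in arm~1 as soon as $\theta_1\neq0$. Stuckey \emph{et al.} \cite{Stuckey} objected to the neutron experiment because of such second-order terms. Moreover, the polarization states are fixed, the postselection succeeds with probability $1/4$, and the effect is visible only in accumulated counts. The use of such averages to describe individual photons has been criticized \cite{Barandes}.

The original scheme has been extended in several ways. Guryanova \emph{et al.} \cite{Guryanova} used an entangled ancilla to make the weak values of all polarization components vanish in the photon's arm. Experiments have used weakly coupled pointers \cite{Kim,Sahoo}, exchanged the grins of two photons \cite{Liu}, and distributed properties over three paths \cite{Danner}. These results still concern weak values. The dynamical cats of Refs.~\cite{ACP,ACoP} use many passes in the Zeno regime and a fixed spin-dependent wall, and make the particle's presence near that wall small rather than zero. Andrei and Vedral \cite{Andrei} found protocols in which a conditional pointer average equals the weak value at any coupling strength, but the quantity measured remains an average.

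Here we construct a single-photon Cheshire cat that needs neither weak probes nor averaging, and we determine exactly what it costs. The photon's polarization is arbitrary and unknown, as are the wave plates in the two arms. Each postselected photon is transformed by the plate in arm~1 alone. At the same time, a presence measurement of any strength, made in any one of $N$ rounds, responds as if the photon were in arm~2. Our first result is the optimal postselection probability, $[(N-1)/(N+1)]^2$ for odd $N$. Our second result is the exact limit on how insensitive the count rate can be to a finite absorber that stays in arm~1 throughout. The upper bounds hold for arbitrary ancillas and adaptive operations, and they are reached with passive linear optics. To our knowledge, neither such a separation nor these optima have been obtained before.

Several of our tools are borrowed. Making a presence signal vanish by cancelling amplitudes underlies the three-box paradox \cite{AV91} and trace-free counterfactual protocols \cite{AV19,Salih}. Reference~\cite{Salih} applies a unitary to an unknown qubit in this way, but that unitary is specified by a party operating switches and is not acquired from an unknown plate. Our description of many passes through an absorber follows Mitchison and Massar \cite{Mitchison}, and the use of polynomial degree to bound such protocols comes from query complexity \cite{Beals}.

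Section~\ref{sec:theory} defines exact separation and collects the analytic tools. Section~\ref{sec:apparatus} describes the optical building blocks. Section~\ref{sec:results} states and proves the two results, and Sec.~\ref{sec:conclusion} discusses their scope.

\section{\label{sec:theory}Theory}

\subsection{Probes and postselection}

A photon makes $N$ round trips (``rounds'') through an interferometer with two arms. Its state space is the tensor product of the arm, the polarization, and an auxiliary space. Let $\Pi_k$ project onto arm $k$. This arm contains a wave plate $U_k\in\mathrm{SU}(2)$, which is the same in every round. It may also contain a presence probe, which in round $j$ multiplies the amplitude by a complex number $t_{kj}$ with $|t_{kj}|\le1$, regardless of polarization. Round $j$ thus acts as
\begin{equation}
Q_j=\sum_{k=1,2}t_{kj}\,\Pi_k\otimes U_k\otimes\openone .
\end{equation}
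A \emph{static absorber} in arm $k$ has $t_{kj}=t_k=\sqrt{T_k}$ for all $j$.

A \emph{device} is a list of operators $A_0,\dots,A_N$ of norm at most one that do not depend on the plates or probes. Its postselected amplitude is
\begin{equation}\label{eq:M}
M=A_NQ_NA_{N-1}\cdots A_1Q_1A_0 .
\end{equation}
Here $A_0$ injects the input polarization. The operator $A_N$ includes the postselection and maps to the output polarization together with an unobserved space $\mathcal G$. An input $\rho$ yields the unnormalized output $\Tr_{\mathcal G}M\rho M^\dagger$. By purification, this form covers mixed ancillas, intermediate measurements, feedforward, and postselection on several outcomes. A photon absorbed by a probe is lost, and that run is rejected.

If $t_{1j}=t$ for all $j$, then $M$ is a polynomial in $t$ of degree at most $N$, and
\begin{equation}\label{eq:contraction}
\|M\|\le1\quad\text{for all complex }|t|\le1 .
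\end{equation}

\subsection{Exact separation}

We call a device an \emph{exact cat} if it has the following two properties.

(G) \emph{The grin is in arm~1.} For all plates, all static absorbers, and all inputs,
\begin{equation}\label{eq:G}
\Tr_{\mathcal G}M\rho M^\dagger=P(T_1,T_2)\,U_1\rho\,U_1^\dagger ,
\end{equation}
where the postselection probability $P$ does not depend on $U_1$, $U_2$, or $\rho$.

(C) \emph{The cat is in arm~2.} For every $j$, if presence is probed only in round $j$, then for all plates and all $t_{1j},t_{2j}$,
\begin{equation}\label{eq:C}
M=t_{2j}M_0 ,
\end{equation}
where $M_0$ is the amplitude without presence probes.

The amplitude is linear in the pair $(t_{1j},t_{2j})$. Hence (C) is equivalent to $\partial M/\partial t_{1j}=0$ for every $j$ at the point where all transmissions equal one. Linearity also lets us replace $t_{1j}$ and $t_{2j}$ in Eq.~\eqref{eq:C} by operators acting on a meter. Any polarization-independent meter used in round $j$ therefore evolves exactly as if the photon had taken arm~2. In particular, a projective which-arm measurement gives ``arm~2'' for every postselected photon and leaves $P$ unchanged.

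No photon that follows a definite route, and responds only to the elements it meets, can behave in this way. Let the plate in arm~1 turn horizontal polarization $\ket H$ into vertical polarization $\ket V$. By (G), every postselected photon is flipped, so each would have to visit arm~1 at least once. The fractions removed by closing arm~1 in round $1,2,\dots,N$, one round at a time, would then sum to at least one. By (C), all of these fractions are zero.

Two consequences will be needed. At $T_1=0$ the left side of Eq.~\eqref{eq:G} cannot depend on $U_1$, so $P$ and $M$ vanish there. Summing $\partial M/\partial t_{1j}=0$ over $j$ shows that a static absorber in arm~1 has no first-order effect. Thus
\begin{equation}\label{eq:conseq}
M\big|_{T_1=0}=0,\qquad \frac{\partial P}{\partial T_1}(1,1)=0 .
\end{equation}

\subsection{\label{sec:maps}Two harmonic functions}

The treatment of finite absorbers compares a range $[T_0,1]$ of transmissions with a range $[P_-,P_+]$ of count rates. We assume $0<T_0<1$ and $0<P_-<P_+<1$, and define
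\begin{align}
a&=\frac{1-T_0}{1+T_0},& \omega&=\frac2\pi\arcsin a,\label{eq:omega}\\
y&=\frac{1+P_-}{1-P_-},& \kappa&=y\,\frac{1-P_+}{1+P_+}.\label{eq:kappa}
\end{align}
Both $\omega$ and $\kappa$ lie in $(0,1)$. The Jacobi functions $\sn$ and $\cd$ are taken with modulus $\kappa$, and $K$ and $K'$ are the corresponding complete elliptic integrals. Let $\mathbb D$ be the open unit disk, $\Sigma$ the strip $|\mathrm{Re}\,\zeta|<1$, and $\Sigma_+$ the strip $0<\mathrm{Re}\,\zeta<1$. Consider the even analytic functions
\begin{equation}\label{eq:maps}
z(\zeta)=\frac{\cos(\pi\zeta/2)-a}{\cos(\pi\zeta/2)+a},\qquad
p(\zeta)=\frac{y\cd(K\zeta)-1}{y\cd(K\zeta)+1}.
\end{equation}

The function $\cos(\pi\zeta/2)$ maps $\Sigma$ onto the right half-plane and identifies only $\zeta$ with $-\zeta$. Hence $z$ maps $\Sigma_+$ conformally onto $\mathbb D\setminus[T_0,1)$, and it maps the imaginary axis onto $[T_0,1)$. The function $u(z)=|\mathrm{Re}\,\zeta|$ is therefore well defined and continuous on $\mathbb D$. It vanishes on $[T_0,1)$, is harmonic elsewhere, and tends to one at every point of the unit circle except $z=1$. Since $z(1-\omega)=0$,
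\begin{equation}\label{eq:u0}
u(0)=1-\omega .
\end{equation}

For the second map we use $\cd(K\zeta)=\sn(K-K\zeta)$ and the fact that $\sn$ maps the rectangle with corners $0,K,K+\I K',\I K'$ conformally onto the first quadrant \cite{Akhiezer}. By reflection, $\cd(K\zeta)$ maps $\Sigma_+$, taken modulo the period $2\I K'/K$, conformally onto the right half-plane with $[1,1/\kappa]$ removed. It maps the imaginary axis onto $[1,1/\kappa]$. Hence $p$ maps $\Sigma$ into $\mathbb D$ and the imaginary axis onto $[P_-,P_+]$. The function $v(p)=|\mathrm{Re}\,\zeta|$ is well defined and continuous on the closed disk. It vanishes on $[P_-,P_+]$, is harmonic in the rest of $\mathbb D$, and equals one on the circle. Because it is nonnegative, it is subharmonic on all of $\mathbb D$.

Along the real interval $0\le\zeta<1$, both $z$ and $p$ decrease strictly to $-1$. The number $v(0)\in(0,1)$ solves $\cd[Kv(0)]=1/y$, while $\cd[Ku(0)]=\sn(\omega K)$. It follows that
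\begin{equation}\label{eq:equiv}
v(0)<u(0)\iff\frac{1-P_-}{1+P_-}>\sn(\omega K).
\end{equation}

\section{\label{sec:apparatus}Interferometer}

Our devices use one photon, finitely many modes, and no unobserved space $\mathcal G$. Each $A_j$ can then be built from beam splitters, wave plates, and phase shifters, with some ports discarded \cite{Reck}. Auxiliary qubits are labels of parallel modes on which the probes act identically. Between rounds, any auxiliary qubit can be swapped with the polarization. We say that a qubit is \emph{exposed} in a round if it occupies the polarization during that round. The input polarization is stored in a qubit $S$, which is swapped back at the exit. We use three building blocks.

\emph{Routes.} Let $\ket s=(\ket{01}-\ket{10})/\sqrt2$ be the singlet state of two auxiliary qubits. For $U\in\mathrm{SU}(2)$,
\begin{equation}
(U\otimes U)\ket s=\ket s .
\end{equation}
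If the photon visits one arm an even number of times and exposes the two qubits alternately, it acquires the transmissions of those visits but nothing from the plate. This invariance is familiar from noiseless codes \cite{Zanardi} and Faraday mirrors \cite{Martinelli}.

Now let $N$ be odd, and let $J$ be a set containing an odd number of rounds. Send the photon through arm~1 in the rounds of $J$ and through arm~2 otherwise. Expose $S$ on the first visit to arm~1. Use one singlet for the remaining visits to arm~1 and another for the visits to arm~2. Both numbers of visits are even, so the amplitude is $\tau_JU_1$, where
\begin{equation}\label{eq:route}
\tau_J=\prod_{j\in J}t_{1j}\prod_{j\notin J}t_{2j}.
\end{equation}

\emph{Superpositions.} Suppose that several $N$-round devices have amplitudes $M_b$, and that $\sum_b|\alpha_b|\le1$. Split the photon into branches $b$ with amplitudes $\sqrt{|\alpha_b|}$, run device $b$ in branch $b$, and recombine the branches with amplitudes $\sqrt{|\alpha_b|}\,\E^{\I\arg\alpha_b}$. This gives an $N$-round device with amplitude $\sum_b\alpha_bM_b$ \cite{AAPV}.

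\emph{Filters.} Let $g$ be a polynomial of degree at most $n$ with $|g|\le1$ on the closed disk. There is a device with $2n+1$ rounds whose amplitude is a scalar multiple of $U_1$ for all probes, and equals
\begin{equation}\label{eq:filter}
t_1\,T_2^{\,n}\,g(T_1/T_2)\,U_1
\end{equation}
for static absorbers. This is an application of lattice-filter synthesis \cite{Jinguji}, also known as generalized quantum signal processing \cite{Motlagh}. We recall the argument.

By the Fej\'er--Riesz theorem, there is a polynomial $h$ of degree at most $n$ with $|g|^2+|h|^2=1$ on the circle. Write $(g,h)^{\mathsf T}=\sum_{m=0}^n\mathbf c_mz^m$. For $n\ge1$, the coefficient of $z^n$ in the squared norm must vanish, so $\mathbf c_0\perp\mathbf c_n$. Choose a unitary $W_n$ with $\mathbf c_n$ parallel to its first column and $\mathbf c_0$ parallel to its second. Then $(g,h)^{\mathsf T}$ equals $W_n\,\mathrm{diag}(z,1)$ times a vector polynomial of degree at most $n-1$, again of unit norm on the circle. Induction gives
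\begin{equation}
(g,h)^{\mathsf T}=W_n\,\mathrm{diag}(z,1)\cdots W_1\,\mathrm{diag}(z,1)\,\mathbf c
\end{equation}
with a constant unit vector $\mathbf c$. Let the two components be the two arms and the $W_m$ be beam splitters. Two consecutive rounds that expose the two qubits of a singlet act as $\mathrm{diag}(T_1,T_2)$. Using them in place of $\mathrm{diag}(z,1)$ gives $T_2^ng(T_1/T_2)$ at the first output. One initial round in arm~1, with $S$ exposed, supplies the factor $t_1U_1$.

\section{\label{sec:results}Results}

\subsection{Simultaneous strong measurements of presence and polarization}

\textbf{Result 1.} \emph{Every exact cat with $N$ rounds satisfies}
\begin{equation}\label{eq:result1}
P(1,1)\le\left(\frac{N-1}{N+1}\right)^2 .
\end{equation}
\emph{For every odd $N\ge3$, an exact cat attains this value.}

To attain it, superpose the $N$ routes that visit arm~1 once with the route that always visits arm~1, giving the latter a minus sign:
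\begin{equation}\label{eq:device}
M=\frac{1}{N+1}\Biggl[\,\sum_{j=1}^Nt_{1j}\prod_{i\neq j}t_{2i}-\prod_{j=1}^Nt_{1j}\Biggr]U_1 .
\end{equation}
The moduli of the $N+1$ coefficients sum to one, so this is a device. The bracket is a scalar that does not depend on the plates, which proves (G). If presence is probed only in round $j$, the bracket equals $t_{1j}+(N-1)t_{2j}-t_{1j}$. Hence
\begin{equation}\label{eq:ideal}
M=\frac{N-1}{N+1}\,t_{2j}\,U_1 ,
\end{equation}
which proves (C) and gives equality in Eq.~\eqref{eq:result1}.

For the upper bound we use only Eq.~\eqref{eq:conseq}. Remove both plates and the probes in arm~2, and let $M(t)$ be the amplitude for $t_{1j}=t$. Write $P=P(1,1)$, assume $P>0$, and set
\begin{equation}
f(t)=P^{-1/2}\bra HM(1)^\dagger M(t)\ket H .
\end{equation}
This polynomial has degree at most $N$, and $|f|\le1$ on the disk by Eq.~\eqref{eq:contraction}. It satisfies $f(0)=0$ and $f(1)=\sqrt P$. The derivative of $\|M(t)\ket H\|^2$ along the real axis at $t=1$ is $2\sqrt P\,\mathrm{Re}\,f'(1)$, so $\mathrm{Re}\,f'(1)=0$.

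The quotient $q(t)=f(t)/t$ is therefore a polynomial of degree at most $m=N-1$, with $q(1)=\sqrt P$ and $\mathrm{Re}\,q'(1)=-\sqrt P$. The function $\E^{-\I m\vartheta}q(\E^{2\I\vartheta})$ is a trigonometric polynomial of degree at most $m$ and modulus at most one. Bernstein's inequality \cite{Zygmund} states that the derivative of such a function has modulus at most $m$. At $\vartheta=0$ this gives
\begin{equation}
m\ge|2q'(1)-mq(1)|\ge(m+2)\sqrt P ,
\end{equation}
which is Eq.~\eqref{eq:result1}.

For $N=1$ the bound is zero, so no single-pass experiment can be an exact cat. Three rounds give $P=1/4$, the value in Ref.~\cite{Ashby}. Five rounds give $4/9$, and $P\to1$ as $N\to\infty$.

Equation~\eqref{eq:ideal} contains the usual weak-value statement. In each round, $\langle\Pi_1\rangle_w=0$ and $\langle\Pi_2\rangle_w=1$, and this now holds at all settings of the plates. Let $\sigma$ be any Pauli operator, and let $\ket\psi$ and $\ket\phi$ be the input and detected polarizations. Expanding in the plate angles shows that, summed over rounds, $\langle\sigma\Pi_2\rangle_w=0$ and $\langle\sigma\Pi_1\rangle_w=\bra\phi\sigma\ket\psi/\braket{\phi}{\psi}$.

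It also gives a statement about individual runs. Replace each plate by a qubit meter that starts in $(\ket0+\ket1)/\sqrt2$ and couples through $\exp(-\I\pi Z_k\otimes\sigma/4)$ on every pass, where $Z_k$ is the Pauli $z$ operator of the meter in arm $k$. Since $Z_k$ is conserved, Eq.~\eqref{eq:ideal} applies separately for each of its eigenvalues. The meter in arm~1 thus ends in one of two orthogonal states, according to the eigenvalue of $\sigma$, while the meter in arm~2 is left in its initial state. Add a projective which-arm measurement in any one round. Every postselected run then yields a projective measurement of the input polarization in arm~1, no record of it in arm~2, and the outcome ``arm~2'' for the photon.

\subsection{Absorbers of finite strength}

We now leave an absorber in arm~1 during all rounds. Equation~\eqref{eq:conseq} removes its effect to first order, but $P$ must vanish at $T_1=0$. The question is how large and how nearly constant $P$ can be over a finite range of transmissions.

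\textbf{Result 2.} \emph{Let $0<T_0<1$ and $0<P_-<P_+<1$. An exact cat with finitely many rounds and}
\begin{equation}\label{eq:band}
P_-\le P(T_1,1)\le P_+\quad\text{\emph{for all }}T_1\in[T_0,1]
\end{equation}
\emph{exists if and only if}
\begin{equation}\label{eq:result2}
\frac{1-P_-}{1+P_-}>\sn(\omega K),
\end{equation}
\emph{with $\omega$ and the modulus $\kappa$ given by Eqs.~\eqref{eq:omega} and \eqref{eq:kappa}. When it exists, it can be built from passive optics so that, for all $T_1,T_2\in[T_0,1]$,}
\begin{equation}\label{eq:both}
P_-T_2^N\le P(T_1,T_2)\le P_+T_2^N .
\end{equation}

The factor $T_2^N$ is the attenuation of a photon that spends all $N$ rounds in arm~2. Equations~\eqref{eq:G} and \eqref{eq:both} apply with both absorbers and both plates present at once, and so replace Eq.~\eqref{eq:ashby}.

We prove necessity first, in a form that also covers imperfect cats. Take any device, leave arm~2 empty, and let $M(tU)$ be the amplitude for $t_{1j}=t$ and $U_1=U$. It depends on $t$ and $U$ only through their product. For an input $\ket\psi$ and a Hermitian output observable $O$ with $\|O\|\le1$, define
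\begin{equation}
\Phi(t,U)=\bra\psi M(\bar tU)^\dagger\,O\,M(tU)\ket\psi .
\end{equation}
For real $t$ this is the mean of $O$, with rejected runs scored as zero. It is a polynomial in $t$, and its modulus is at most one on the disk. Define the contrast between two plates $U$ and $U'$ by
\begin{equation}\label{eq:contrast}
F(t^2)=\frac14\sum_{\pm}\bigl[\Phi(t,\pm U)-\Phi(t,\pm U')\bigr].
\end{equation}
Because $\Phi(t,-U)=\Phi(-t,U)$, the right side is even in $t$, so $F$ is a polynomial. It satisfies $|F|\le1$ on the disk. Also $F(0)=0$, because a blocked arm cannot reveal its plate.

For an exact cat, take $\ket\psi=\ket H$ and $O=\ket H\bra H-\ket V\bra V$. Let $U$ be the identity and $U'$ a rotation by $90^\circ$. Then $F(T_1)=P(T_1,1)$.

Suppose that $F$ maps $[T_0,1]$ into $[P_-,P_+]$. We apply Lindel\"of's comparison of harmonic measures \cite{Ransford} to the functions of Sec.~\ref{sec:maps}. The difference $v\circ F-u$ is bounded and subharmonic on the connected domain $\mathbb D\setminus[T_0,1)$. It tends to zero on the slit, and its upper limit is at most zero at every point of the circle other than $z=1$. For bounded subharmonic functions, the maximum principle tolerates finitely many exceptional boundary points \cite{Ransford}. Therefore
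\begin{equation}
v\circ F\le u .
\end{equation}

If equality held at $z=0$, it would hold throughout the domain. But $v\circ F$ is continuous on the closed disk, whereas $u$ has no limit at $z=1$: it vanishes along the slit and tends to one along the circle. Hence the inequality is strict at $z=0$, where it reads $v(0)<u(0)$. By Eq.~\eqref{eq:equiv}, this is Eq.~\eqref{eq:result2}. The condition thus limits the polarization contrast of every device, whether or not it is an exact cat.

\subsection{Reaching the limit}

Now assume Eq.~\eqref{eq:result2}. We construct the cat in four steps.

\emph{Step 1: The ideal response curve.} By continuity, Eq.~\eqref{eq:result2} still holds for some interval $[P_-',P_+']$ inside $(P_-,P_+)$. Let $p$ and $v$ refer to this smaller interval, so that $0<v(0)<1-\omega$. As $T_0$ decreases to zero, $\omega$ increases continuously to one. We can therefore choose $T_0'\in(0,T_0)$ whose value of $\omega$ is $1-v(0)$. Let $z(\zeta)$ refer to $T_0'$, and define
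\begin{equation}
F_*(z(\zeta))=p(\zeta),\qquad\zeta\in\Sigma .
\end{equation}
Since $p$ is even and $z$ identifies only $\pm\zeta$, this defines an analytic map $F_*$ of $\mathbb D$ into itself. It sends $[T_0',1)$ into $[P_-',P_+']$ and is strictly increasing on $(-1,T_0')$. Both $z$ and $p$ have a simple zero at $\zeta=v(0)$, so $F_*$ has a simple zero at the origin. It follows that $F_*(z)/z$ is positive on $(-1,1)$. By the Schwarz lemma, its modulus is at most one on $\mathbb D$.

\emph{Step 2: An amplitude for this curve.} Choose $r\in(T_0'/T_0,1)$ such that $F_*$ has no zeros on $|z|=r$, and put $G(z)=F_*(rz)/z$. This function is analytic near the closed disk, satisfies $|G|\le r$ there, and is positive on $[-1,1]$. Its finitely many zeros in $\mathbb D$ therefore come in nonreal conjugate pairs.

Let $B$ be the finite Blaschke product formed from the zeros in the upper half-plane, with multiplicity, and let $B^\#(z)=\overline{B(\bar z)}$. The quotient $G/(BB^\#)$ has no zeros on the closed disk. Its modulus is at most $r$ on the circle, and hence inside it. It has an analytic square root, and we set
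\begin{equation}
g_*=B\sqrt{G/(BB^\#)} .
\end{equation}
Then $|g_*|\le\sqrt r<1$ on the disk. For real $x$ we have $B^\#(x)=\overline{B(x)}$, so
\begin{equation}\label{eq:gstar}
x|g_*(x)|^2=F_*(rx)\in[P_-',P_+'],\qquad x\in[T_0,1].
\end{equation}

\emph{Step 3: A polynomial amplitude.} Extend $g_*$ to $[1,1/T_0]$ by $g_*(x)=g_*(1)/\sqrt x$, which keeps $x|g_*(x)|^2$ in $[P_-',P_+']$. The compact set $X=\overline{\mathbb D}\cup[1,1/T_0]$ is star-shaped about $1$, so its complement is connected. Mergelyan's theorem \cite{Rudin} states that a continuous function on such a set, analytic in the interior, is a uniform limit of polynomials. This applies to $g_*$.

We may also require the approximating polynomial $g$ to satisfy
\begin{equation}\label{eq:flat}
g(1)+2g'(1)=0 .
\end{equation}
To see this, consider $\delta/[z-1-(1+\I)\delta]$ for small $\delta>0$. Its modulus is at most one on $X$, and its derivative at $1$ has modulus $1/(2\delta)$. Polynomials approximate it uniformly on the star-shaped set $X\cup\{|z-1|\le\delta/2\}$, so their derivatives at $1$ converge as well. There are thus polynomials $q$ with $|q|\le2$ on $X$ and with $|q(1)+2q'(1)|$ arbitrarily large. Subtracting a small multiple of one of them enforces Eq.~\eqref{eq:flat} with an arbitrarily small change on $X$.

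We obtain a polynomial $g$, of some degree $n$, that satisfies Eq.~\eqref{eq:flat}, has $|g|\le1$ on the disk, and obeys
\begin{equation}\label{eq:gband}
P_-<x|g(x)|^2<P_+,\qquad x\in[T_0,1/T_0].
\end{equation}

\emph{Step 4: Removing the presence signal from every round.} The filter for $g$ has $\nu=2n+1$ rounds and satisfies (G), but it need not satisfy (C). Write its amplitude as $\mu U_1$. Let $w_j=\partial\mu/\partial t_{1j}$ at unit transmissions, with $w_j=0$ outside $1\le j\le\nu$. Equations~\eqref{eq:filter} and \eqref{eq:flat} give
\begin{equation}\label{eq:sumw}
\sum_jw_j=\frac{d}{dt}\bigl[t\,g(t^2)\bigr]_{t=1}=0 .
\end{equation}

Take an odd $L>\nu$ and set $N=\nu+L-1$, which is odd. For $\ell=0,\dots,L-1$, run the filter in rounds $\ell+1,\dots,\ell+\nu$. In the other $L-1$ rounds, keep the photon in arm~2 and use a separate singlet. Call the resulting amplitude $\mu_\ell U_1$. The average of the $\mu_\ell$ has derivatives
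\begin{equation}
\bar w_j=\frac1L\sum_{\ell=0}^{L-1}w_{j-\ell}.
\end{equation}
By Eq.~\eqref{eq:sumw}, these sum to zero, and they vanish for $\nu\le j\le L$. Fewer than $2\nu$ values of $j$ remain, so
\begin{equation}
\eta\equiv\sum_j|\bar w_j|\le\frac{2\nu}{L}\sum_j|w_j| .
\end{equation}
We cancel them with the single-visit routes of Eq.~\eqref{eq:route}:
\begin{equation}\label{eq:final}
M=\frac1{1+\eta}\Biggl[\frac1L\sum_{\ell=0}^{L-1}\mu_\ell-\sum_{j=1}^N\bar w_j\,\tau_{\{j\}}\Biggr]U_1 .
\end{equation}

The moduli of the coefficients sum to one, so this is a device, and it satisfies (G). By construction, $\partial M/\partial t_{1j}=0$ at unit transmissions for every $j$, which is (C). For static absorbers all $\tau_{\{j\}}$ are equal, and the second sum vanishes. Equation~\eqref{eq:filter} then gives
\begin{equation}
P(T_1,T_2)=\frac{T_2^N\,x|g(x)|^2}{(1+\eta)^2},\qquad x=\frac{T_1}{T_2}.
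\end{equation}
Since $\eta\to0$ as $L\to\infty$, Eq.~\eqref{eq:gband} implies Eq.~\eqref{eq:both} for sufficiently large $L$. This completes the proof of Result~2.

\subsection{Size of the optimal probability}

Condition~\eqref{eq:result2} simplifies for narrow bands. For $0\le x\le K$, the function $s=\sn x$ obeys $s'=\sqrt{(1-s^2)(1-\kappa^2s^2)}$, and hence $1-s^2\le s'\le1-\kappa^2s^2$. Integration gives
\begin{equation}
\tanh x\le\sn x\le\kappa^{-1}\tanh x .
\end{equation}
Inserting these bounds into Eq.~\eqref{eq:result2} and using Eq.~\eqref{eq:kappa}, we find that
\begin{equation}\label{eq:simple}
\begin{aligned}
P_-&<\E^{-2\omega K}&&\text{is necessary},\\
P_+&<\E^{-2\omega K}&&\text{is sufficient}.
\end{aligned}
\end{equation}

Let $P_{\rm opt}(\varepsilon)$ be the supremum of the feasible values of $P_-$ when $P_+=(1+\varepsilon)P_-$. We have
\begin{equation}
1-\kappa=\frac{2\varepsilon P_-}{(1-P_-)(1+P_+)} .
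\end{equation}
Since $K\ge\pi/2$, feasible values of $P_-$ stay below $\E^{-\pi\omega}<1$. As $\varepsilon\to0$, it follows that $\kappa\to1$ and $K\to\infty$, and so $P_-\to0$. The standard expansion $\E^{-2K}\sim(1-\kappa^2)/16$ \cite{Akhiezer} becomes $\E^{-2K}\sim\varepsilon P_-/4$. The two conditions in Eq.~\eqref{eq:simple} then agree to leading order, and
\begin{equation}\label{eq:power}
P_{\rm opt}(\varepsilon)=\left(\frac\varepsilon4\right)^{\omega/(1-\omega)}[1+o(1)] .
\end{equation}

Perfect independence of the absorber is therefore impossible, but for moderate absorption the price of approaching it is small. The glass slide of Ref.~\cite{Ashby} has $T_0=0.852$, for which $\omega\approx0.0509$. Equation~\eqref{eq:simple} gives $P_{\rm opt}\approx0.66$ at $\varepsilon=10^{-3}$ and $P_{\rm opt}\approx0.45$ at $\varepsilon=10^{-6}$. These values hold for every input polarization and every setting of both plates.

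The effect is already pronounced in the three-round device of Eq.~\eqref{eq:device}, for which $P=T_1(3T_2-T_1)^2/16$. The same slide lowers its count rate by $1.7\%$ when left in arm~1, and by about $39\%$ when left in arm~2.

\section{\label{sec:conclusion}Conclusion}

A few passes through a two-arm interferometer turn the first-order separation of a photon from its polarization into an exact one. Each postselected photon acquires the full transformation of the plate in arm~1 and none from the plate in arm~2. Yet a which-arm measurement in any chosen round finds it in arm~2. We have determined the optimal probability of this effect for every odd number of rounds, and the exact extent to which it survives finite absorption in arm~1.

The scope of these statements should be kept in mind. The plates must be the same in every round, and the polarization receives the action of one plate passage in total, not of $N$. Property (C) concerns a measurement in any one round. Projective measurements in all rounds would destroy the interference and reveal a visit to arm~1. We have assumed ideal optics apart from the probes, and the proof of Result~2 does not give the smallest number of rounds needed for a given band.

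As in earlier realizations, the count rates arise from linear interference and would be reproduced by the intensities of classical light \cite{Atherton,Correa}. If presence is defined through the response to any local probe, including a polarization probe \cite{Reznik}, the photon counts as present in arm~1. Our results do not decide between such interpretations. They show that the observations behind the Cheshire cat can be made with strong measurements, in a single run, and with a postselection that almost always succeeds.

\end{document}
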